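\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gl}{\mathfrak{gl}_r}
\newcommand{\slr}{\mathfrak{sl}_r}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfgamma}{\boldsymbol{\gamma}}
\newcommand{\bfalpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{KP times as coordinates on\\ the space of Tyurin parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
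\maketitle

\begin{abstract}
A commutative ring of ordinary differential operators of rank $r$
determines a curve of genus $g$ and a sheaf of rank $r$ on it.
If the Baker-Akhiezer function has $rg$ simple poles, the sheaf is
described by $r^2g$ Tyurin parameters, and Takasaki showed that their
KP flows lift to exponential flows on a Grassmann manifold.
We drop the assumption on the poles, allow singular curves, and
determine how far the parameters move. For every maximal commutative
ring with locally free spectral sheaf, the poles are simple at generic
times, and $r^2g$ of the times $t_k$ are local coordinates on the whole
space of Tyurin parameters. The indices $k$ are $r$ times the
Weierstrass gaps, together with the integers below $r(r+1)g$ that are
not divisible by $r$. Each of the other flows of the parameters is a
combination of lower ones. A shorter list of times gives coordinates
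on the moduli space of stable bundles.
\end{abstract}

\section{Introduction}

Commuting differential operators of rank one are governed by the Abel
map. The Baker-Akhiezer function has $g$ poles on the spectral curve
$\Gamma$, and the KP flows move their divisor linearly on the Jacobian
\cite{Kr77,SW85}. If $n_1<\cdots<n_g$ are the Weierstrass gaps at the
marked point $\gamma_\infty$, the times $t_{n_1},\ldots,t_{n_g}$ are
coordinates on the Jacobian. Thus every orbit fills the space of
divisors, however special the initial divisor may be.

In rank $r>1$, Krichever and Novikov \cite{Kr78,KN80} replaced the
divisor by the Tyurin parameters $(\gamma_s,\bfalpha_s)\in
\Gamma\times\PP^{r-1}$, $s=1,\ldots,rg$, of a vector bundle
\cite{Ty67}. These parameters are coupled to $r-1$ arbitrary functions,
and their motion is no longer linear. Previato and Wilson \cite{PW89}
attached to them a point $W_0(\bfgamma,\bfalpha)$ of an infinite
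dimensional Grassmann manifold. Takasaki \cite[Theorem 1]{Ta05} showed
that a ``dressed vacuum'' $W_0(\bfgamma,\bfalpha)\Phi$ moves by the
exponential flows of Sato \cite{SS82}. His theorem assumes that the
poles $\gamma_s$ are simple, and it does not say which parameters
the flows reach.

Non-generic spectral data are by now well understood. Mulase's
classification by Schur pairs \cite{Mu90} covers all of them. The
spectral sheaves of genus one and rank two were computed by Previato
and Wilson \cite{PW92} and by Burban and Zheglov \cite{BZ18}, and Guo
and Zheglov \cite{GZ25} parametrized spectral sheaves of any rank by
normal forms. Flows of KP type on bundles with a local trivialization
were studied in \cite{AB93,LM97,BF01,HM08}, where the orbits that come
from a covering of $\Gamma$ are related to Jacobians and Prym
varieties. A maximal commutative ring of rank $r>1$ comes from no such
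covering. As far as we know, the extent of its orbit has not been
determined for general $r$ and $g$.

The goal of this article is to extend the rank one statement above to
every rank. Put
\begin{equation}
 G(\nu)=\{rn_1,\ldots,rn_g\}\cup
 \{k \mid 0<k<r(r+1)\nu,\ r\nmid k\}. \label{eq:G}
\end{equation}
The set $G(g)$ has $r^2g$ elements, and $G(g-1)$ has $r^2(g-1)+1$.
We show that, at generic times, the $t_k$ with $k\in G(g)$ are local
coordinates on the space of Tyurin parameters. If $\Gamma$ is smooth
and $g\ge2$, those with $k\in G(g-1)$ are local coordinates on the
moduli space of stable bundles. This holds for \emph{every} maximal
ring with locally free spectral sheaf, with no genericity assumption on
the initial poles or on the functional parameters. In particular, the
hypothesis of simple poles in \cite{Ta05} turns into a conclusion.

Sect.~2 and 3 review the spectral data, and Sect.~4 extends the
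dressing construction to arbitrary poles. The proof then has two
independent parts. In Sect.~5 we show that each orbit is Zariski dense
among the dressed vacua, up to a scalar factor. It is therefore enough
to find one dressed vacuum at which the relevant Jacobian is non-zero,
and this is the purpose of Sect.~6 and 7. The two parts are combined
in Sect.~8, where the result is stated as Theorem~\ref{thm:main}.

\section{Spectral data and KP flows}

Let $Q=\rd_x^m+q_2(x)\rd_x^{m-2}+\cdots+q_m(x)$ have coefficients in
$\CC[[x]]$. The ring $\mathcal{A}_Q$ of all differential operators
commuting with $Q$ is a maximal commutative ring. As in \cite{Ta05},
its rank $r$ is the greatest common divisor of the orders of its
elements. We assume $r\ge2$, and put
\begin{gather*}
 V=\CC((\lambda^{-1})),\qquad V_-=\lambda^{-1}\CC[[\lambda^{-1}]],\\
 \kappa=\lambda^r,\qquad K=\CC((\kappa^{-1})),\qquad
 O=\CC[[\kappa^{-1}]].
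\end{gather*}
The basis $1,\lambda,\ldots,\lambda^{r-1}$ identifies $V$ with the
space $K^r$ of row vectors, and $V_-$ with $\kappa^{-1}O^r$.
Multiplication by $\lambda$ becomes right multiplication by
\[
 \Lambda=E_{01}+E_{12}+\cdots+E_{r-2,r-1}+\kappa E_{r-1,0},
\]
where $E_{ij}$ are the matrix units. The big cell of the Grassmann
manifold consists of the subspaces $W$ with $V=W\oplus V_-$.

Let $R$ be the ring of formal power series in $t=(t_1,t_2,\ldots)$,
where $t_1=x$. The KP hierarchy $\rd Q/\rd t_k=[B_k,Q]$,
$B_k=(Q^{k/m})_+$, has a unique solution over $R$ with the given initial
operator. It has a formal Baker-Akhiezer function
\[
 \hat\psi=\phi(t,\lambda)e^{\xi(t,\lambda)},\qquad
 \phi=1+O(\lambda^{-1}),\qquad \xi(t,\lambda)=\sum_{k\ge1}t_k\lambda^k,
\]
with $Q\hat\psi=\lambda^m\hat\psi$ and $\rd_k\hat\psi=B_k\hat\psi$,
where $\rd_k=\rd/\rd t_k$. Define
\[
 \nabla_k=\rd_k+\lambda^k,\qquad
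 v_j=\nabla_1^j\phi=\lambda^j+\cdots,\qquad
 W(t)=\bigoplus_{j\ge0}Rv_j .
\]
We use the following known facts
\cite{SS82,SW85,Mu90}; see also \cite[Sect.~1]{BZ18}.
\begin{enumerate}
\item
$W(t)$ is an $R$-valued point of the big cell, and it is stable under
every $\nabla_k$. Hence its derivative in $t_k$ is the infinitesimal
deformation $W(t)(1-\eps\Lambda^k)$, $\eps^2=0$.
\item
Taking eigenvalues on $\hat\psi$ identifies $\mathcal{A}_Q$ with
\begin{equation}
 A=\{f\in V\mid fW(0)\subseteq W(0)\}, \label{eq:A}
\end{equation}
and $AW(t)\subseteq W(t)$.
\item
$A$ is the coordinate ring of $\Gamma_0=\Gamma\setminus\{\gamma_\infty\}$,
where $\Gamma$ is an integral projective curve and $\gamma_\infty$ is a
smooth point. Since $z=\lambda^m\in A$, the series $\kappa^{-1}$ is a
local parameter at $\gamma_\infty$, and $A\subset K$.
\item
The $A$-module $W(0)$ and the lattice $O^r$ glue to a torsion free sheaf
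$E$ of rank $r$ on $\Gamma$, the spectral sheaf. It satisfies
\begin{equation}
 H^0(E(-\gamma_\infty))=H^1(E(-\gamma_\infty))=0. \label{eq:coh}
\end{equation}
Its fibers over $\Gamma_0$ are dual to the joint eigenspaces of
$\mathcal{A}_Q$.
\end{enumerate}

Throughout, we assume that the arithmetic genus $g$ of $\Gamma$ is
positive and that $E$ is locally free. The latter condition is automatic
if $\Gamma$ is smooth.

Let $H=\{n_1<\cdots<n_g\}$ be the set of gaps, that is, of positive
integers that are not pole orders of elements of $A$ at $\gamma_\infty$.
The powers $\kappa^n$, $n\in H$, form a basis of
$H^1(\cO_\Gamma)=K/(A+O)$. If $n$ is a gap and $0\le a\le n$, then
$a$ or $n-a$ is a gap. This gives the familiar bound
\begin{equation}
 n_i\le 2i-1. \label{eq:gap}
\end{equation}

No convergence is assumed. Let $\Omega$ be the fraction field of $R$.
We say that a property holds \emph{at generic times} if it holds after
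extension of scalars from $R$ to $\Omega$. The common kernel of the
derivations $\rd_k$ on $\Omega$ is $\CC$.

\section{Space of Tyurin parameters}

Multiple poles are handled by Tyurin's matrix divisors \cite{Ty67}
(see \cite[Sect.~2]{BR26} for a recent account), or equivalently by
framed bundles. We recall the facts that we need.

Let $\cT$ be the moduli space of pairs $\tau=(E,s)$, where $E$ is a
vector bundle of rank $r$ on $\Gamma$ satisfying (\ref{eq:coh}), and
$s=(s_0,\ldots,s_{r-1})$ is a basis of $H^0(E)$. By (\ref{eq:coh}), $E$
has degree $rg$, and giving $s$ is the same as giving a basis of the
fiber at $\gamma_\infty$. The dual map $E^*\hookrightarrow\cO_\Gamma^r$
realizes $\cT$ as an open subset of a Quot scheme. Expanding sections in
the frame $s$ at $\gamma_\infty$, we obtain the ``vacuum''
\[
 W_0(\tau)=H^0(\Gamma_0,E)\subset K^r .
\]
The vacua are exactly the points of the big cell that are projective
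$A$-submodules of $V$ and contain the constant vectors. This
correspondence also holds in families, by gluing along $\gamma_\infty$
\cite{BL95}.

Deformations of a framed bundle on a curve are unobstructed, so $\cT$
is smooth. Its tangent space is
\begin{equation}
 T_\tau\cT=H^1(\End E(-\gamma_\infty))
 =\gl(K)\big/\bigl(\End_AW_0(\tau)+\kappa^{-1}\gl(O)\bigr),
 \label{eq:tangent}
\end{equation}
where $Y\in\gl(K)$ represents the framed bundle defined by
$W_0(\tau)(1+\eps Y)$. A homomorphism $E\to E(-\gamma_\infty)$ kills
all the $s_j$, and is therefore zero. The Riemann-Roch theorem then gives
$\dim\cT=r^2g$.

The space $\cT$ is irreducible, because the stack of bundles of given
rank and degree on $\Gamma$ is irreducible. Indeed, after a sufficiently
positive twist any bundle is an extension of a line bundle by
$\cO_\Gamma^{r-1}$, and these extensions are parametrized by a vector
bundle over a component of the Picard variety.

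Let $\cT^\circ\subset\cT$ be the open set on which
$s_0\wedge\cdots\wedge s_{r-1}$ vanishes at $rg$ distinct smooth points
$\gamma_s$. There the elements of $W_0(\tau)$ are the vector functions
on $\Gamma_0$ with at most simple poles at the $\gamma_s$ and residues
along certain directions $\bfalpha_s\in\PP^{r-1}$. Thus $W_0(\tau)$ is
the space $W_0(\bfgamma,\bfalpha)$ of \cite{PW89,Ta05}, and the Tyurin
parameters $(\bfgamma,\bfalpha)$ are local coordinates on $\cT^\circ$.
The set $\cT^\circ$ is not empty. It contains
$\bigoplus_j\cO_\Gamma(D_j)$ with its obvious sections, where each $D_j$
consists of $g$ general points.

\section{Dressed vacua with arbitrary poles}

Let $\cG$ be the group of matrices
$\Phi=\sum_{\ell\ge0}\Phi_\ell\kappa^{-\ell}$ with $\Phi_0$ lower
unitriangular. Its elements commute with $A$ and preserve $V_-$.
Let $\cM$ be the space of all points of the big cell that are projective
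$A$-submodules of $V$. For $u_0\in1+V_-$ and
$u_1,\ldots,u_{r-1}\in V_-$, let $\Phi[u]\in\cG$ be the matrix whose
rows are the elements
\begin{equation}
 \sum_{a=0}^j\binom{j}{a}\lambda^{j-a}u_a,\qquad j=0,\ldots,r-1,
 \label{eq:rows}
\end{equation}
of $V=K^r$.

\begin{lemma}\label{lem:dress}
The map $(\tau,u)\mapsto W_0(\tau)\Phi[u]$ is an isomorphism
\[
 \cT\times(1+V_-)\times V_-^{r-1}\simeq\cM .
\]
Multiplication of $W\in\cM$ by $f\in1+V_-$ fixes $\tau$ and multiplies
each $u_j$ by $f$.
\end{lemma}

\begin{proof}
Let $W\in\cM$. Since $V=W\oplus V_-$, the requirement that the elements
(\ref{eq:rows}) lie in $W$ determines $u_0,u_1,\ldots,u_{r-1}$
successively and uniquely. This requirement says exactly that
$W\Phi[u]^{-1}$ contains the constant vectors, that is, that it is a
vacuum. The construction works over any $\CC$-algebra. For the last
assertion, note that $\Phi[fu]=\Phi[u]f(\Lambda)$.
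\end{proof}

Local freeness is an open condition in flat families of sheaves on
$\Gamma$. Applying this over the rings $\CC[[t_1,\ldots,t_n]]$, whose
inverse limit is $R$, we see that $W(t)$ is an $R$-valued point of
$\cM$. Hence
\begin{equation}
 W(t)=W_0(\tau(t))\Phi(t),\qquad \tau(t)=(E(t),s(t)). \label{eq:dress}
\end{equation}
By the Leibniz rule, $u_a=\rd_x^a\phi$, and the rows of $\Phi(t)$ are
$v_0,\ldots,v_{r-1}$. So $\Phi(t)$ is Takasaki's dressing matrix.

For $f\in W(t)$, the Taylor coefficients of $fe^{\xi}$ lie in $W(0)$,
because $W(t)$ is stable under the $\nabla_k$. Moreover, the
$v_je^{\xi}$ reduce to a basis of $W(0)$ at $t=0$. After completion in
$t$, it follows that
\begin{equation}
 W(t)=W(0)e^{-\xi(t,\Lambda)},\qquad
 W_0(\tau(0))=W_0(\tau(t))\Psi(t), \label{eq:exp}
\end{equation}
where $\Psi(t)=\Phi(t)e^{\xi(t,\Lambda)}\Phi(0)^{-1}$. These are the two
formulas of \cite[Theorem 1]{Ta05}, now without any condition on the
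poles. The first row of $\Psi(x,0,\ldots)$ is the vector Baker-Akhiezer
function normalized at $x=0$. Its $x$-derivatives at $0$ span
$W_0(\tau(0))$, so $\tau$ does record the poles of this function.

\section{Closure of KP orbit}

We now work at generic times. Put
$V_\Omega=\Omega((\lambda^{-1}))$, $K_\Omega=\Omega((\kappa^{-1}))$,
$O_\Omega=\Omega[[\kappa^{-1}]]$, $A_\Omega=A\otimes\Omega$ and
$W_\Omega=\bigoplus_j\Omega v_j$. The maximality of $\mathcal{A}_Q$
enters through the next lemma.

\begin{lemma}\label{lem:stab}
If $f\in V_\Omega$ and $fW_\Omega\subseteq W_\Omega$, then
$f\in A_\Omega$.
\end{lemma}

\begin{proof}
Let $B$ be the algebra of such $f$, and $\Sigma$ the set of orders in
$\lambda$ of its non-zero elements. These orders are non-negative, since
$fv_0\in W_\Omega$. Hence $B$ has an $\Omega$-basis $f_n$, $n\in\Sigma$,
where $f_n=\lambda^n+\cdots$ contains no other power $\lambda^{n'}$ with
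$n'\in\Sigma$. The series $\rd_kf_n=[\nabla_k,f_n]$ lies in $B$ and
contains no power from $\Sigma$ at all, so it is zero. Thus $f_n\in V$.
Now $f_nv_j$ lies in $W_\Omega$ and has coefficients in $R$. Since the
$v_i$ are monic, it lies in $W(t)$. Setting $t=0$, we obtain $f_n\in A$
by (\ref{eq:A}).
\end{proof}

Let $F\subset K_\Omega$ be the fraction field of $A_\Omega$. The
elements $v_0,\ldots,v_{r-1}$ form a $K_\Omega$-basis of $V_\Omega$.
They generate an $A_\Omega$-submodule of finite codimension in
$W_\Omega$, so they also form an $F$-basis of $FW_\Omega$. Consequently
the algebra
\[
 \mathfrak g=\{\theta\in\gl(K_\Omega)\mid
 (FW_\Omega)\theta\subseteq FW_\Omega\}
\]
of rational endomorphisms of $E(t)$ satisfies
$\mathfrak g\otimes_FK_\Omega=\gl(K_\Omega)$.

In the proof of the next lemma, the algebra
$\mathfrak h=K_\Omega[\Lambda]$ plays the part of Ramis's exponential
torus in differential Galois theory \cite{PS03}.

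\begin{lemma}\label{lem:diag}
If $\theta\in\mathfrak g$ and $\tr(\theta\Lambda^k)=0$ for all
$k\in\ZZ$, then $\theta=0$.
\end{lemma}

\begin{proof}
Let $\cN$ be the $F$-space of such $\theta$, and $\hat\cN$ its
$K_\Omega$-span. The commutator of $\nabla_k$ with the action of
$\theta$ is the action of
\[
 D_k\theta=\rd_k\theta+[\theta,\Lambda^k].
\]
Since $\nabla_k$ preserves $FW_\Omega$, the operator $D_k$ preserves
$\mathfrak g$. Since
$\tr((D_k\theta)\Lambda^l)=\rd_k\tr(\theta\Lambda^l)$, it also preserves
$\cN$. For $\theta\in\cN$, $b\ge1$ and $n\ge0$ we therefore have
\[
 \kappa^{-n}D_{b+rn}\theta
 =[\theta,\Lambda^b]+\kappa^{-n}\rd_{b+rn}\theta\in\hat\cN .
\]
The pole order of $\rd_{b+rn}\theta$ is at most that of $\theta$, so the
last term tends to zero $\kappa^{-1}$-adically as $n\to\infty$. A
$K_\Omega$-subspace of $\gl(K_\Omega)$ is closed. Hence
$[\hat\cN,\mathfrak h]\subseteq\hat\cN$.

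Let $\mathfrak n\supseteq\mathfrak h$ be the normalizer of $\hat\cN$ in
the Lie algebra $\gl(K_\Omega)$, and $\mathfrak z$ the center of
$\mathfrak n$. In a basis of $\mathfrak g$, both are defined by linear
equations over $F$. They are therefore spanned by their intersections
with $\mathfrak g$.

Extend scalars to $K_\Omega(\lambda)$ and diagonalize $\Lambda$. Its
eigenvalues are $e^{2\pi\sqrt{-1}j/r}\lambda$, $j\in\ZZ/r$, and the
Galois group permutes the eigenlines cyclically. Now $\mathfrak n$
contains all diagonal matrices, so it is spanned by matrix units. By
Galois invariance, these are the $E_{ij}$ with $j-i$ in some subset
$\Delta\ni0$ of $\ZZ/r$. As $\mathfrak n$ is a Lie algebra, $\Delta$ is
closed under addition, and so is a subgroup.

Suppose that $\Delta\ne\ZZ/r$. Then $\mathfrak z$ consists of the
diagonal matrices that are constant on the cosets of $\Delta$. Thus
$\mathfrak z\subseteq\mathfrak h$ and $\dim\mathfrak z\ge2$. It follows
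that $\mathfrak g$ contains the multiplication by some
$f\in V_\Omega\setminus K_\Omega$. Since $W_\Omega$ is finitely generated
over $A_\Omega$, there is a non-zero $a\in A_\Omega$ with
$afW_\Omega\subseteq W_\Omega$. This contradicts Lemma~\ref{lem:stab}.

Hence $\Delta=\ZZ/r$, which means that $\hat\cN$ is an ideal of $\gl$.
A non-zero ideal contains the scalars or $\slr$, and neither of these is
orthogonal to $\mathfrak h$ under the trace form. So $\hat\cN=0$.
\end{proof}

By Lemma~\ref{lem:dress}, the quotient of $\cM$ by the scalar factors
$1+V_-$ is $\cT\times V_-^{r-1}$, with coordinates $\tau$ and $u_j/u_0$.
Let $\cU\subset\cT$ be an affine neighborhood of $\tau(0)$. A regular
function on $\cU\times V_-^{r-1}$ is a polynomial in finitely many
coefficients of the $u_j/u_0$, with coefficients regular on $\cU$.

\begin{proposition}\label{prop:dense}
If $f$ is a non-zero regular function on $\cU\times V_-^{r-1}$, then
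$f(W(t))\ne0$ in $R$.
\end{proposition}

\begin{proof}
Suppose not. Then, for some finite dimensional factor $\cU\times\CC^p$,
the functions that vanish on $W(t)$ form a non-zero prime ideal. Its
zero set is a proper, generically smooth subvariety. So the ideal
contains a function $f$ whose differential is non-zero at the
$\Omega$-valued point given by $W_\Omega$. Define an $\Omega$-linear
functional $\ell$ on $\gl(K_\Omega)$ by
\[
 f\bigl(W_\Omega(1+\eps Y)\bigr)=\eps\,\ell(Y).
\]
By (\ref{eq:tangent}) and Lemma~\ref{lem:dress}, every tangent vector of
$\cM$ at $W_\Omega$ is given by some $Y$. Hence $\ell\ne0$.

The functional $\ell$ vanishes on $\End_{A_\Omega}W_\Omega$. It also
vanishes on $\kappa^{-n}\gl(O_\Omega)$ for large $n$, because such $Y$
fix $\tau$ and change only very low order coefficients of the $u_j$.
Thus $\ell$ is a functional on $H^1(\End E(t)(-n\gamma_\infty))$, taken
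over $\Omega$. By Serre duality, it is the residue pairing at
$\gamma_\infty$ with a rational differential that has values in
$\End E(t)$. Since $d\kappa/\kappa=(r/m)\,dz/z$ is a rational differential
on $\Gamma$, we can write
\[
 \ell(Y)=\res_{\gamma_\infty}\tr(\theta Y)\frac{d\kappa}{\kappa},
 \qquad\theta\in\mathfrak g .
\]

For $k>0$ we have $\ell(\Lambda^k)=-\rd_kf(W(t))=0$. For $k<0$ we have
$\ell(\Lambda^k)=0$ by the invariance of $f$ under $1+V_-$, and
$\ell(I)=0$ trivially. As $\kappa^n\Lambda^k=\Lambda^{k+rn}$, every
Laurent coefficient of every $\tr(\theta\Lambda^k)$ vanishes.
Lemma~\ref{lem:diag} gives $\theta=0$, a contradiction.
\end{proof}

\section{Graded determinant}

This section and the next are pure linear algebra. We use the principal
grading of $\gl(K)$, in which $\kappa^nE_{ij}$ has degree $rn+j-i$. The
group $\cG$ consists of the matrices $I+(\text{terms of negative degree})$.
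The elements of degree $d$ are
\[
 \diag(y)\Lambda^d,\qquad y=(y_i)_{i\in\ZZ/r}.
\]
The only entry of this matrix in row $i$, $0\le i<r$, is
$y_i\kappa^{\lfloor(d+i)/r\rfloor}$.

Let $\mathfrak a_d$ be the degree $d$ part of $\slr(K)$. It consists of
all vectors $y$ if $r\nmid d$, and of those with sum zero if $r\mid d$.
We identify $\mathfrak a_d^*$ with the same space of vectors by the
pairing $\sum_ic_iy_i$, and let it act on $\slr(K)$ through the degree
$d$ component. For $I\subseteq\ZZ/r$, let $S(I)$ be the space of vectors
that are supported in $I$ and have sum zero.

Fix $N\ge1$. We call $\{ra+1,\ldots,ra+r-1\}$ the \emph{block} $a$, and
call the members of the blocks $0,\ldots,N-1$ the \emph{exponents}.

\begin{lemma}\label{lem:det}
Let $U=\bigoplus_dU_d$, $U_d\subseteq\mathfrak a_d^*$, have dimension
$(r-1)N$. Assume the following.
\begin{enumerate}
\item[\rm(a)] For each $d$, the vectors of sum zero in $U_d$ form a space
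$S(I_d)$.
\item[\rm(b)] The degrees $d$ with $U_d\ne S(I_d)$ form a union of blocks
of exponents. Call these exponents \emph{bound}, and the others
\emph{free}.
\item[\rm(c)] For each free exponent $k$, the sum $\sum_{d<k}\dim U_d$ is
at least the number of exponents $\le k$.
\end{enumerate}
Then there is a $\Phi\in\cG$ such that the square matrix obtained by
pairing a basis of $U$ with the $\Phi\Lambda^k\Phi^{-1}$, $k$ an
exponent, is invertible.
\end{lemma}

\begin{proof}
Choose a homogeneous basis $c^1,\ldots,c^M$ of $\bigoplus_dS(I_d)$, with
degrees $d_1\le\cdots\le d_M$. Complete it to a basis of $U$ by one
vector of sum $1$ in each bound degree. There are then $M$ free exponents
$k_1<\cdots<k_M$. Subtracting the number of bound exponents below $k_j$
from both sides of (c), we find that
\begin{equation}
 d_j<k_j,\qquad j=1,\ldots,M. \label{eq:order}
\end{equation}

\emph{First order perturbation.} Take
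$\Phi=I+\eta\sum_{p\ge1}\diag(y^{(p)})\Lambda^{-p}$ with $\eta\in\CC$.
Then
\[
 \Phi\Lambda^k\Phi^{-1}=\Lambda^k
 +\eta\sum_{p\ge1}\diag\bigl(y^{(p)}_i-y^{(p)}_{i+k}\bigr)\Lambda^{k-p}
 +O(\eta^2).
\]
At $\eta=0$, the rows of the pairing matrix that belong to the $c^j$
vanish, and the remaining row of bound degree $d$ is $(\delta_{dk})_k$.
The determinant is therefore $\pm\eta^M\det P+O(\eta^{M+1})$, where
\[
 P_{jl}=\sum_ic^j_i\bigl(y^{(p)}_i-y^{(p)}_{i+k_l}\bigr),
 \qquad p=k_l-d_j,
\]
and $y^{(p)}=0$ for $p\le0$. It suffices to show that $\det P$ is a
non-zero polynomial in the $y^{(p)}$.

\emph{Reduction to a single degree.} Give $y^{(p)}$ the weight $p^2$. The
term of $\det P$ that belongs to a permutation $\pi$ has weight
$\sum_j(k_{\pi(j)}-d_j)^2$. By the rearrangement inequality, this is
minimal exactly when $\pi$ preserves each set $\{j\mid d_j=d\}$. The part
of $\det P$ of this minimal weight is thus the product of the principal
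minors $\det P^{(d)}$ on these sets. We show that each of them is non-zero.

The size of $P^{(d)}$ is $\dim S(I_d)\le r-1$, and its columns belong to
consecutive free exponents. By (b), these exponents have distinct non-zero
residues modulo $r$. By (\ref{eq:order}), they all exceed $d$, and
different columns involve different vectors $y^{(k-d)}$. Regard the column
$k$ as a functional on $S(I_d)$. As $y^{(k-d)}$ varies, this column runs
through the annihilator $C_k\subseteq S(I_d)^*$ of the vectors that are
invariant under the shift $i\mapsto i+k$. We need linearly independent
representatives of the spaces $C_k$.

\emph{Independent representatives.} By Rado's theorem \cite{Ra42}, a
finite family of subspaces has independent representatives if, for every
$\nu$, any $\nu$ members span a space of dimension at least $\nu$. Take
$\nu$ of our exponents, and let $\delta$ be the greatest common divisor of
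these and $r$. Their residues are distinct non-zero multiples of $\delta$,
so $\nu\le r/\delta-1$. The sum of the corresponding $C_k$ is the
annihilator of the $\delta$-periodic vectors in $S(I_d)$.

Suppose that $I_d$ contains exactly $q$ cosets of $\delta\ZZ/r\ZZ$. The
$\delta$-periodic vectors in $S(I_d)$ form a space of dimension
$\max(q-1,0)$. If $q\le1$, the sum of the $C_k$ is all of $S(I_d)^*$,
whose dimension is at least $\nu$. If $q\ge2$, its dimension is
\[
 (|I_d|-1)-(q-1)\ge q\,(r/\delta-1)\ge\nu .
\]
Rado's condition holds in both cases.
\end{proof}

\section{Dressed powers of $\Lambda$}

We apply Lemma~\ref{lem:det} to the space
$\gl\otimes H^1(\cO_\Gamma)=\gl(K)/\gl(A+O)$ of dimension $r^2g$.
Recall the sets $G(\nu)$ of (\ref{eq:G}).

\begin{proposition}\label{prop:basis}
{\rm i)} For some $\Phi\in\cG$, the matrices $\Phi\Lambda^k\Phi^{-1}$,
$k\in G(g)$, form a basis of $\gl\otimes H^1(\cO_\Gamma)$.

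{\rm ii)} Let $g\ge2$, and let $Z_1,\ldots,Z_{r^2-1}$ be a basis of
$\slr(\CC)$. For some $\Phi\in\cG$ and some
$Y\in\gl\otimes H^1(\cO_\Gamma)$, the matrices $\Phi\Lambda^k\Phi^{-1}$,
$k\in G(g-1)$, together with the $[Y,Z_i]$ form a basis of the same space.
\end{proposition}

\begin{proof}
The indices $k=rn_i$ give the basis $\kappa^{n_i}I$ of the scalar part, and
all the other matrices are trace-free. Put
\[
\begin{array}{lll}
 N=(r+1)g, & \mathfrak b=\slr(A+O) & \text{in case i)},\\[2pt]
 N=(r+1)(g-1), & \mathfrak b=\slr(A+O)+[Y,\slr(\CC)] & \text{in case ii)},
\end{array}
\]
where $Y$ is chosen below. The codimension of $\mathfrak b$ in $\slr(K)$ is
finite and at least $(r-1)N$. We have to show that, for some $\Phi$, the
$\Phi\Lambda^k\Phi^{-1}$ with $k$ an exponent span $\slr(K)/\mathfrak b$.

\emph{Passage to leading terms.} In each case we shall find a space $U$ as
in Lemma~\ref{lem:det} that contains every homogeneous functional killing
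the highest degree terms of all elements of $\mathfrak b$. Let us check
that this is enough.

A functional that kills $\mathfrak b$ vanishes on $\slr(O)$, so it is a sum
of homogeneous components with degrees bounded below. Its lowest component
kills the highest terms of $\mathfrak b$, and so lies in $U$. Choose a basis
$\ell_i$ of the annihilator of $\mathfrak b$ whose lowest components
$\bar\ell_i$ are linearly independent. By comparison of dimensions, the
$\bar\ell_i$ form a basis of $U$.

For $\zeta\in\CC^*$, let $\sigma_\zeta$ be the automorphism of $\gl(K)$ that
multiplies the degree $d$ part by $\zeta^d$. It preserves $\cG$. If
$\bar\ell_i$ has degree $e_i$, then
\[
 \zeta^{k-e_i}\,\ell_i\bigl(\sigma_\zeta(\Phi)\Lambda^k\sigma_\zeta(\Phi)^{-1}\bigr)
 \longrightarrow\bar\ell_i(\Phi\Lambda^k\Phi^{-1})
 \qquad(\zeta\to0).
\]
So if $\Phi$ is given by Lemma~\ref{lem:det}, then $\sigma_\zeta(\Phi)$ has
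the required property for small $\zeta$.

\emph{Case i).} The highest terms of $\mathfrak b$ include $\kappa^nZ$ for
all integers $n\notin H$ and all homogeneous $Z\in\slr(\CC)$. We take
\begin{equation}
 U=\bigoplus_{n\in H}\bigl(\kappa^n\slr(\CC)\bigr)^*, \label{eq:U}
\end{equation}
which has dimension $(r^2-1)g=(r-1)N$. Here $U_d$ consists of the vectors in
$\mathfrak a_d^*$ supported in
\begin{equation}
 I_d=\{i\mid 0\le i<r,\ \lfloor(d+i)/r\rfloor\in H\}. \label{eq:I}
\end{equation}
This gives (a). The block $a$ is bound exactly when $a$ or $a+1$ is a gap.
Such an $a$ satisfies $0\le a\le2g-1<N$, which gives (b).

Let $k$ lie in a free block $a$, and let $h$ be the number of gaps below
$a$. These gaps contribute $(r^2-1)h$ dimensions to $U$ in degrees below
$ra$. There are at most $(r-1)(a+1)$ exponents $\le k$. Thus (c) follows from
\[
 a+1\le(r+1)h .
\]
If $h=g$, this is the inequality $a<N$. If $h<g$, then
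$a+2\le n_{h+1}\le2h+1$ by (\ref{eq:gap}), so that $a+1\le2h$.

\emph{Case ii).} Write $n=n_{g-1}$ and $n'=n_g$, and take
\[
 Y=\kappa^{n'}e+\kappa^n\rho,\qquad
 e=\sum_{j=0}^{r-2}E_{j,j+1},\qquad\rho=\diag(0,1,\ldots,r-1).
\]
The centralizer of $e$ in $\slr(\CC)$ is spanned by the powers $e^b$,
$0<b<r$, and $[\rho,e^b]=-be^b$. Hence the highest terms of $\mathfrak b$
now also include the $\kappa^ne^b$ and all non-zero $\kappa^{n'}[e,Z]$ with
$Z$ homogeneous. Let $U$ be the subspace of (\ref{eq:U}) that kills them.
Only two summands change.
\begin{itemize}
\item In the summand of $n$, the part of degree $rn+b$, $0<b<r$, shrinks to
its vectors of sum zero.
\item Of the summand of $n'$, only the span of the functionals
$\kappa^{n'}Z\mapsto\tr(e^bZ)$, $0<b<r$, remains. The $b$-th of these has
degree $rn'-b$ and non-zero sum.
\end{itemize}
Thus $\dim U=(r^2-1)(g-1)=(r-1)N$. Condition (a) holds with $H\setminus\{n'\}$
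in place of $H$ in (\ref{eq:I}). The blocks $a<n$ are bound or free as in
case i). Among the blocks $a\ge n$, exactly one is bound, namely $a=n'-1$.
Since $n'-1\le2g-2<N$, condition (b) holds.

Let $k$ lie in a free block $a$. If $a<n$, then (c) follows as in case i)
with $h<g$. Suppose that $a\ge n$. Since $\dim U$ equals the total number of
exponents, (c) is equivalent to
\begin{equation}
 \sum_{d\ge k}\dim S(I_d)\le\#\{\text{free exponents}>k\}. \label{eq:tail}
\end{equation}
If $a>n$, the left hand side is zero. If $a=n$, it is at most
$\sum_{b=1}^{r-1}(r-1-b)=(r-1)(r-2)/2$. In that case there are $N-n-2$ later
free blocks, and $n\le2g-3$ gives
\[
 N-n-2\ge(r-1)(g-1)-1\ge r-2 .
\]
The right hand side of (\ref{eq:tail}) is therefore at least $(r-1)(r-2)$.
\end{proof}

\section{KP times as coordinates}

We can now put the two parts together. For $W=W_0(\tau)\Phi[u]\in\cM$, let
$X_k(W)\in T_\tau\cT$ be the variation of $\tau$ under
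$W\mapsto W(1-\eps\Lambda^k)$. It depends algebraically on $W$, it is
invariant under $1+V_-$, and
\[
 X_k(W(t))=\rd\tau(t)/\rd t_k .
\]
The argument has four steps.

\begin{enumerate}
\item
Since $\cT$ is irreducible, any proper closed subset meets $\cU$ inside the
zero set of a non-zero regular function. By Proposition~\ref{prop:dense},
$\tau(t)$ lies at generic times in any prescribed non-empty open subset of
$\cT$. This applies to $\cT^\circ$. If $\Gamma$ is smooth and $g\ge2$, it also
applies to the set of stable bundles. That set is non-empty, because stability
and (\ref{eq:coh}) are both non-empty open conditions on an irreducible stack.

\item
Consider the section
\[
 J=\bigwedge_{k\in G(g)}X_k
\]
of the pull-back of $\det T\cT$ to $\cT\times V_-^{r-1}$. We evaluate it at a
point where every pole is multiple. Let $D$ consist of $g$ general points, and
let $\tau_*$ be the bundle $\cO_\Gamma(D)^{\oplus r}$ with its obvious sections.
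Then $\End_AW_0(\tau_*)=\gl(A)$, and (\ref{eq:tangent}) becomes
\[
 T_{\tau_*}\cT=\gl\otimes H^1(\cO_\Gamma).
\]

Let $W=W_0(\tau_*)\Phi$ with $\Phi$ as in Proposition~\ref{prop:basis}. The
matrix $\Phi[u]$ of $W$ is $C\Phi$ for a constant lower unitriangular matrix
$C$, and $W_0(\tau_*)C=W_0(\tau_*)$. The conclusions of
Proposition~\ref{prop:basis} survive the replacement of $(\Phi,Y)$ by
$(C\Phi,CYC^{-1})$. So we may assume that $\Phi=\Phi[u]$. By
Lemma~\ref{lem:dress},
\[
 W(1-\eps\Lambda^k)=W_0(\tau_\eps)(1+\eps Z)\Phi
\]
with $Z\in\gl(O)$. Hence
$W_0(\tau_\eps)=W_0(\tau_*)(1-\eps\Phi\Lambda^k\Phi^{-1}-\eps Z)$. The class of
$Z$ in $T_{\tau_*}\cT$ is zero, so that
\begin{equation}
 X_k(W)=-\Phi\Lambda^k\Phi^{-1}\mod\gl(A+O). \label{eq:X}
\end{equation}
By Proposition~\ref{prop:basis} i), $J$ is not identically zero. Choose $\cU$
so that $\det T\cT$ is trivial on it. As $\cT$ is irreducible,
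Proposition~\ref{prop:dense} yields $J(W(t))\ne0$.

\item
Let $\Gamma$ be smooth and $g\ge2$. The group $SL_r(\CC)$ acts on $\cT$ by
change of the basis $s$, that is, by $W_0\mapsto W_0C$. Let $\hat Z_i$ be the
vector field of $Z_i\in\slr(\CC)$, and put
\[
 J'=\bigwedge_{k\in G(g-1)}X_k\wedge\hat Z_1\wedge\cdots\wedge\hat Z_{r^2-1}.
\]
The point $\tau_*$ is fixed, and the action on its tangent space is
$Y\mapsto C^{-1}YC$. Take $\Phi=\Phi[u]$ and $Y$ as in
Proposition~\ref{prop:basis} ii). Keep $u$ fixed, and move $\tau$ along an arc
through $\tau_*$ with parameter $\eta$ and tangent vector $Y$. In local
coordinates $\hat Z_i=\eta[Y,Z_i]+O(\eta^2)$. By (\ref{eq:X}), the coefficient
of $\eta^{r^2-1}$ in $J'$ is non-zero. As before, it follows that
$J'(W(t))\ne0$.

The differential of the map $(E,s)\mapsto E$ is the surjection
\[
 H^1(\End E(-\gamma_\infty))\to H^1(\End E),
\]
and it kills the $\hat Z_i$. At generic times, the images of the $X_k$,
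$k\in G(g-1)$, therefore span $H^1(\End E(t))$. Since $E(t)$ is stable, this
space has dimension $r^2(g-1)+1$, and they form a basis.

\item
It remains to consider the indices $k\notin G(\nu)$, where $\nu=g$ or
$\nu=g-1$. If $k=rn$ with $n\notin H$, then $\kappa^n$ is a linear combination
of the $\kappa^{n_i}$, $n_i<n$, modulo $A+V_-$. Neither $A$ nor $V_-$ moves
$\tau$, so $X_k$ is the same combination of the $X_{rn_i}$. If $r\nmid k$, then
$k>r(r+1)\nu\ge r(2g-1)\ge rn_g$. Thus $k$ exceeds every index of the basis
found in step 2 or 3.
\end{enumerate}

Together with Sect.~4 and Proposition~\ref{prop:dense}, this proves the
following result.

\begin{theorem}\label{thm:main}
Let $\mathcal{A}_Q$ have rank $r\ge2$, a spectral curve $\Gamma$ of arithmetic
genus $g\ge1$, and a locally free spectral sheaf.

{\rm i)} The KP orbit is a dressed vacuum $W(t)=W_0(\tau(t))\Phi(t)$ and obeys
the exponential law and the intertwining relation {\rm(\ref{eq:exp})}. Modulo
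scalar factors $1+V_-$, it is Zariski dense in the space $\cM$ of all dressed
vacua.

{\rm ii)} At generic times $\tau(t)\in\cT^\circ$, so that there are $rg$
distinct simple poles with Tyurin parameters $(\bfgamma(t),\bfalpha(t))$.
The $r^2g\times r^2g$ Jacobian
\[
 \det\frac{\rd(\bfgamma,\bfalpha)}{\rd(t_k)_{k\in G(g)}}
\]
is not zero. The vector $\rd\tau/\rd t_k$ is a linear combination over $\Omega$
of the $\rd\tau/\rd t_l$, $l<k$, if and only if $k\notin G(g)$.

{\rm iii)} If $\Gamma$ is smooth and $g\ge2$, then $E(t)$ is stable at generic
times. The vectors $\rd E/\rd t_k$, $k\in G(g-1)$, form a basis of the tangent
space of the moduli space of stable bundles of rank $r$ and degree $rg$. The
vector $\rd E/\rd t_k$ is a linear combination of the preceding ones if and only
if $k\notin G(g-1)$.
\end{theorem}

Thus $G(g)$ and $G(g-1)$ are the higher rank counterparts of the Weierstrass gap
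sequence. They depend on the operators only through $r$ and the gaps at
$\gamma_\infty$. In particular, the flows $t_1,\ldots,t_k$ move the Tyurin
parameters in all directions exactly when $k\ge r(r+1)g-1$.

For $r=2$ and $g=1$, the case solved by Krichever and Novikov \cite{KN80}, the
four coordinates are $t_1,t_2,t_3,t_5$. For $r=g=2$, the coordinates on the five
dimensional moduli space of stable bundles are $t_1,\ldots,t_5$, except that
$t_6$ replaces $t_4$ when $\gamma_\infty$ is a Weierstrass point.

The theorem has a literal analytic meaning when $\tau(t_1,\ldots,t_n,0,\ldots)$
converges near the origin for each $n$. The finitely many non-zero series in the
proof remain non-zero when $n$ is large enough; we do not claim that $n$ can be
chosen independently of $Q$. Away from their zeros, the inverse function theorem
applies. With the other times held fixed, the times $t_k$, $k\in G(g)$, then
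parametrize an open set of Tyurin parameters biholomorphically. This is a local
form of Jacobi inversion in rank $r$. It does not provide a global inverse.

Let us compare the theorem with the approach through coverings of $\Gamma$
\cite{AB93,LM97,HM08}. Beauville, Narasimhan and Ramanan \cite{BNR89} showed that
direct images of line bundles from a suitable covering are dense in the moduli
space of bundles. This density depends on the choice of the covering. For example,
let a curve of genus two be a double covering of an elliptic curve, branched over
$\gamma_\infty$. A rank one ring on the covering contains a rank two subring with
elliptic spectral curve, and its orbit has dimension $2$, whereas $r^2g=4$. Such a
subring is not maximal. The example shows that maximality cannot be dropped from
Theorem~\ref{thm:main}, and the theorem shows that, for locally free spectral
sheaves, no further condition is needed.

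\end{document}
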